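\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}^{\mathrm c}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{When cyclic subspace codes reach the Johnson bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

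\begin{document}

\begin{abstract}
We determine the integers $r$ for which cyclic subspace codes in the Grassmannian $\cG_q(rk,k)$, $k\ge3$, with minimum distance $2k-2$ can asymptotically attain the Johnson type bound II. They can if and only if $r\geq 3$, whether $q$ or $k$ tends to infinity. Such codes were previously known when $r$ is a power of $3$. Our construction is explicit and extends to other distances. For $r=2$ we find the exact maximum size when $q=3$, when $q=2$ and $k\ge 4$, and when $q$ is large in terms of $k$. In particular, the factor $1/2$ in the construction of Roth, Raviv and Tamo is best possible as $q\to\infty$, and $\F_{2^{2k}}$ contains no $k$-dimensional Sidon space for $k\geq4$.
\end{abstract}

\maketitle

\noindent\textbf{Keywords}: Cyclic subspace code; Sidon space; Johnson bound; lacunary polynomial

\noindent\textbf{MSC2020}: Primary 11T71. Secondary 14G15; 94B65.

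\section{Introduction}

Subspace codes were proposed by Koetter and Kschischang \cite{KK} for error correction in random network coding. Let $\cG_q(n,k)$ be the set of $k$-dimensional $\fq$-subspaces of $\F_{q^n}$, with the distance $d(U,V)=2k-2\dim(U\cap V)$. Following \cite{EV}, a code $\cC\subseteq\cG_q(n,k)$ is \emph{cyclic} if it is a union of orbits $\Orb(V)=\{\alpha V:\alpha\in\F_{q^n}^*\}$. An orbit has \emph{full length} if its size is $(q^n-1)/(q-1)$. When $k\mid n$, the orbit $\Orb(\F_{q^k})$ is the \emph{spread code}. A subspace $V$ is a \emph{Sidon space} if $\dim(V\cap\alpha V)\le1$ for all $\alpha\notin\fq$. Sidon spaces are the representatives of the full-length orbits of minimum distance $2k-2$ \cite[Lemma 34]{RRT}.

Write $\cA_q(n,d,k)$ for the largest size of a cyclic code in $\cG_q(n,k)$ with minimum distance at least $d$. If $d=2(k-t+1)$, distinct codewords meet in dimension less than $t$, and the Johnson type bound II \cite{EV,XF} gives
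\begin{equation}\label{eq:J}
\cA_q(n,d,k)\le J_q(n,d,k):=\left\lfloor\frac{q^n-1}{q^k-1}\left\lfloor\cdots\left\lfloor\frac{q^{n-t+1}-1}{q^{k-t+1}-1}\right\rfloor\cdots\right\rfloor\right\rfloor .
\end{equation}
A family of codes is \emph{asymptotically optimal} if the ratio between its sizes and this bound tends to $1$.

Most work concerns $d=2k-2$ and $n=rk$, where the bound is asymptotically $q^{2(n-k)}$ as $q$ or $k$ grows. Zhang, Tang and Cao \cite{ZTC} attained it for $r=3$. By nesting codes along a tower of fields, Castello and Santonastaso \cite{CS} attained it for $r=3^e$ and obtained the ratio $2^{-e}$ for $r=2^e3^{e'}$. They asked whether the bound can be attained when $r$ is a prime other than $3$. The ratio $1/2$ is known for $r=4$ \cite{YJ,WXG}. For $r=2$, Roth, Raviv and Tamo \cite{RRT} found a code with $\lfloor (q-1)/2\rfloor$ full-length orbits, which gives the ratio $1/2$ as $q\to\infty$.

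For $q=r=2$, even the existence of one such orbit has been open. It is predicted by a conjecture of Trautmann, Manganiello, Braun and Rosenthal \cite{TMBR}. It holds for $k\le3$ and fails for $k=4$ by an exhaustive search \cite{GMT}; see also \cite{CGPZ}.

\medskip
\textbf{Our contribution.} The first result gives asymptotically optimal codes.

\begin{theorem}\label{th:A}
Let $2\le t\le k$ and $d=2(k-t+1)$.
\begin{enumerate}
\item[(a)] Let $n=rm$, where $r>t$ and either $m=k$ or $m\geq2k$. For every $q$ there is an explicit cyclic code in $\cG_q(n,k)$ with minimum distance at least $d$ and size at least $(1-12q^{-d/2})J_q(n,d,k)$.
\item[(b)] If $q$ and $t<k$ are fixed, then $\cA_q(n,d,k)\sim J_q(n,d,k)$ as $n\to\infty$ through all integers.
\end{enumerate}
\end{theorem}

With $t=2$ and $m=k$, part (a) covers every $r\geq3$. The second result, which takes most of the paper, treats $r=2$. Let $s_q(k)$ be the largest number of full-length orbits in a cyclic code in $\cG_q(2k,k)$ with minimum distance at least $2k-2$.

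\begin{theorem}\label{th:B}
Let $k\geq3$ and $(q,k)\ne(2,3)$.
\begin{enumerate}
\item[(a)] We have $s_q(k)\le q-2$. In particular, $\cG_2(2k,k)$ contains no Sidon space for $k\ge4$.
\item[(b)] There is a number $q_0(k)$ such that, if $q\le 3$ or $q\geq q_0(k)$, then $s_q(k)=\lfloor (q-1)/2\rfloor$ and
\[
\cA_q(2k,2k-2,k)=\left\lfloor\frac{q-1}{2}\right\rfloor\frac{q^{2k}-1}{q-1}+q^k+1 .
\]
\end{enumerate}
\end{theorem}

Together, the two theorems answer the question of \cite{CS} for every $r$.

\begin{corollary}\label{cor:main}
Let $r\geq2$. Let either $k\to\infty$ with $q$ fixed, or $q\to\infty$ with $k\geq3$ fixed. There are asymptotically optimal cyclic codes in $\cG_q(rk,k)$ with minimum distance $2k-2$ if and only if $r\geq3$.
\end{corollary}

\textbf{Structure of the paper.} Section \ref{sec:con} contains the constructions and proves Theorem \ref{th:A}. Sections \ref{sec:all} and \ref{sec:large} prove the two parts of Theorem \ref{th:B}. Section \ref{sec:comp} compares the results with earlier codes and deduces Corollary \ref{cor:main}. Section \ref{sec:end} lists what remains open.

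\section{Asymptotically optimal constructions}\label{sec:con}

\subsection{Case $n=rk$}
Put $Q=q^k$, $K=\F_{Q}$ and $F=\F_{q^n}$. We place a piece of a lifted Gabidulin code \cite{KK,SKK} inside almost every $t$-dimensional $K$-subspace of $F$. This is the usual filling of blocks from design theory, arranged so that it commutes with the action of $F^*$.

\begin{construction}\label{con}
Let $2\le t\le k$ and $r>t$. Call a $t$-dimensional $K$-subspace of $F$ \emph{free} if its stabilizer in $F^*$ is $K^*$. Choose one subspace $W$ from each orbit of free subspaces, and a nonzero $K$-linear map $\pi_W:W\to K$. For each $K$-basis $\underline a=(a_0,\dots,a_{t-1})$ of $W$ with $\pi_W(a_0)=1$ and $\pi_W(a_i)=0$ for $i\geq1$, set
\[
V_{\underline a}=\{a_0u+a_1u^q+\dots+a_{t-1}u^{q^{t-1}}:u\in K\}\in\cG_q(n,k).
\]
Let $\cC$ be the union of the orbits $\Orb(V_{\underline a})$ over all these $W$ and $\underline a$.
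\end{construction}

\begin{theorem}\label{th:con}
The orbits of $\cC$ have full length. Distinct members of $\cC\cup\Orb(K)$ meet in dimension less than $t$. If $M$ is the number of free subspaces, then
\[
|\cC|=M\prod_{i=1}^{t-1}(Q^t-Q^i)\geq(1-10/Q)\,q^{t(n-k)} .
\]
\end{theorem}

\begin{proof}
We use twice that a nonzero polynomial $\sum_{i<t}b_iX^{q^i}$ has at most $q^{t-1}$ roots.

First, let $\underline a\ne\underline a'$ belong to the same $W$. A common vector $x$ of $V_{\underline a}$ and $V_{\underline a'}$ has the same parameter $u=\pi_W(x)$ in both. Thus $\sum(a_i-a_i')u^{q^i}=0$, and the intersection has dimension less than $t$.

Second, if $\pi:W\to K$ is nonzero and $K$-linear, then $V_{\underline a}\cap\ker\pi$ is given by $\sum\pi(a_i)u^{q^i}=0$. So $V_{\underline a}$ meets every $K$-subspace not containing $W$ in dimension less than $t$. This handles the members of $\Orb(K)$, and all pairs of codewords with different $K$-spans.

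For $\lambda\in K^*$ we have $\lambda V_{\underline a}=V_{\underline a'}$ with $a'_i=\lambda^{1-q^i}a_i$, which is again an admissible basis. Since $W$ is free, the codewords with $K$-span $W$ are therefore exactly the $V_{\underline a}$. This proves the claim on intersections. An element stabilizing $V_{\underline a}$ stabilizes $W$, so it lies in $K^*$ and satisfies $\lambda^{1-q}=1$. Hence the orbits have full length.

Each $W$ has $Q^{t-1}|\mathrm{GL}_{t-1}(Q)|=\prod_{i=1}^{t-1}(Q^t-Q^i)\geq(1-2/Q)Q^{t(t-1)}$ admissible bases. A subspace that is not free is linear over $\F_{Q^e}$ for some common divisor $e>1$ of $r$ and $t$. For each $e$ there are fewer than $4Q^{t(r-t)/e}$ of these. Thus $M\geq Q^{t(r-t)}-8Q^{t(r-t)/2}\geq(1-8/Q)Q^{t(r-t)}$, and the estimate follows.
\end{proof}

\begin{example}\label{ex}
For $t=2$, the subspaces that are not free are the shifts of $\F_{Q^2}$, which occur only for even $r$. For every $q$ and $r\geq3$ we obtain
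\[
|\cC|=\frac{Q(Q^r-1)(Q^{r-1}-1)}{Q^2-1}\quad(r\text{ odd}),\qquad
|\cC|=\frac{Q(Q^r-1)(Q^{r-1}-Q)}{Q^2-1}\quad(r\text{ even}),
\]
and the spread code adds $(Q^r-1)/(Q-1)$ further codewords. \hfill$\lozenge$
\end{example}

\subsection{Other values of $n$}

\begin{proof}[Proof of Theorem \ref{th:A}]
(a) For $m=k$ take Construction \ref{con}. For $m\geq2k$ we use the nesting of \cite{CS}, noting that the inner code need not be cyclic. Apply Construction \ref{con} in $\cG_q(n,m)$, with the same $t$. Inside one representative of each orbit, take a lifted Gabidulin code \cite{SKK}. It consists of $q^{t(m-k)}$ subspaces of dimension $k$ that pairwise meet in dimension less than $t$. Then take all shifts. The outer orbits have full length, so each outer codeword receives exactly one copy of the inner code.

In both cases we get a cyclic code of minimum distance at least $d$ and size at least $(1-10q^{-m})q^{t(n-k)}$. By \eqref{eq:J}, $q^{t(n-k)}/J_q(n,d,k)\geq\prod_{i<t}(1-q^{i-k})\geq1-2q^{-d/2}$, which gives (a).

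(b) Blackburn and Etzion \cite{BE} proved this without the cyclic condition. We adapt the orbit hypergraph that Chee \cite{Chee} used for packings of sets. We need the following consequence of Kahn's theorem \cite{Kahn}: a hypergraph with $E$ edges of bounded size (repetitions allowed), degrees at most $D$ and codegrees $o(D)$ has a matching with at least $(1-o(1))E/D$ edges.

Put $N=q^n$ and $D=\qbin{n-t}{k-t}_q$. For subspaces $T,T'$ of dimension $t$, only $O(D/N)$ members of $\cG_q(n,k)$ contain both $T$ and a shift $\alpha T'\neq T$. Indeed, at most $q^{2t}$ values of $\alpha$ have $T\cap\alpha T'\ne0$, and each contributes $O(D/N)$. Every other value contributes $O(D/N^t)$.

Call $V$ \emph{good} if $\dim(V\cap\alpha V)<t$ for all $\alpha\notin\fq$. Only $O(N^{t/2})$ subspaces $T$ have a stabilizer larger than $\fq^*$. Together with the estimate for $T'=T$, this shows that all but a fraction $O(1/N)$ of $\cG_q(n,k)$ is good.

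Take the orbits on $\cG_q(n,t)$ as vertices. Each orbit of a good $V$ gives an edge, formed by the orbits of the $t$-dimensional subspaces of $V$. Degrees are at most $D$ and codegrees are $O(D/N)$. Kahn's matching is then a cyclic code of minimum distance at least $d$ and size at least $(1-o(1))\qbin nk_q/D$. Finally, $\qbin nk_q/D\geq J_q(n,d,k)$.
\end{proof}

\section{Case $n=2k$: a bound over every field}\label{sec:all}

In this section and the next, $n=2k$ and $k\geq3$, and $Q,K,F$ are as above. For $V\in\cG_q(n,k)$ let
\[
R(V)=\{v/u: u,v\in V,\ u\neq0\}\setminus\fq .
\]
This set is stable under inversion and under translation by $\fq$. Counting independent pairs $(u,v)$ up to scalars gives
\begin{equation}\label{eq:R}
|R(V)|\le\frac{(Q-1)(Q-q)}{q-1},\quad\text{with equality if and only if $V$ is a Sidon space.}
\end{equation}
A Sidon space contains no shift of $\F_{q^2}$, so it satisfies $R(V)\cap\F_{q^2}=\emptyset$. Also, $R(V)$ meets $R(W)$ exactly when $\dim(V\cap\alpha W)\geq2$ for some $\alpha$. Call a family of Sidon spaces \emph{compatible} if the sets $R(V)$ are pairwise disjoint. Then $s_q(k)$ is the largest size of a compatible family.

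Suppose that $V_1,\dots,V_{q-1}$ are compatible. Let $S$ be the complement in $F$ of $\fq\cup\bigcup_iR(V_i)$. By \eqref{eq:R}, $|S|=(q+1)Q-2q$. In the manner of R\'edei \cite{Redei}, we encode $S$ by a lacunary polynomial. Put $D=(q+1)Q-2$ and
\[
P(X)=(X^q-X)^2\prod_{\alpha\in S}(X-\alpha)=\sum_{i=0}^{D}c_iX^{(q+1)Q-i}.
\]
Let $p_e$ be the $e$-th power sum of the roots of $P$, so that $P'/P=\sum_{e\geq0}p_eX^{-e-1}$. Let $\wt(e)$ be the sum of the digits of $e$ in base $q$.

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item[(i)] $P(X+c)=P(X)$ for $c\in\fq$, and $c_i=c_{D-i}$ for all $i$.
\item[(ii)] If $c_i\ne0$, then $i$ is a sum of numbers of the form $Q-q^j$ with $0\le j<k$.
\item[(iii)] If $0<e<Q^2-1$ and $\wt(e)\neq k(q-1)$, then $p_e=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S$ is stable under translation by $\fq$ and splits into pairs $\{\alpha,1/\alpha\}$. This gives (i).

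There are $Q-1$ subspaces of the form $U=u^{-1}V_i$ with $0\neq u\in V_i$. All contain $\fq$, and every element of $\bigcup R(V_i)$ lies in exactly one of them. With $L_U=\prod_{x\in U}(X-x)$, we get
\begin{equation}\label{eq:prod}
P\prod_UL_U=(X^{qQ}-X^Q)(X^{Q^2}-X).
\end{equation}
Each $L_U$ is a monic $q$-polynomial of degree $Q$. Expanding $P$ from \eqref{eq:prod} in powers of $1/X$ gives (ii), since $qQ-Q=q(Q-q^{k-1})$ and $Q^2-1=(Q+1)(Q-1)$.

On $U\cong\fq^k$, the function $x^e$ is a polynomial of degree $\wt(e)$ in the coordinates. Its sum over $U$ therefore vanishes if $\wt(e)<k(q-1)$. The $e$-th power sum for the right side of \eqref{eq:prod} also vanishes, so $p_e=0$ in this case. If $\wt(e)>k(q-1)$, use $p_e=p_{Q^2-1-e}$, which holds by invariance under inversion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}(a)]
We show that $P$ cannot exist. By (i) and (ii), each $i$ with $c_i\ne0$ is a subsum of some expression $D=\sum_{l=1}^N(Q-q^{j_l})$ with $0\le j_l<k$. Such an expression satisfies
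\begin{equation}\label{eq:rep}
\sum_{l=1}^Nq^{j_l}=(N-q-1)Q+2 .
\end{equation}
The left side lies between $N$ and $NQ/q$, so $q+2\le N<q(q+1)/(q-1)$.

\smallskip\noindent\textbf{Case 1: $q\geq3$.}
Here $N=q+2$. Reducing \eqref{eq:rep} modulo $q$ shows that exactly two terms equal $1$, so the other $q$ terms equal $Q/q$. With $Y=X^{Q/q}$, it follows that
\[
P=\mathcal P(X,Y)=P_0(Y)+XP_1(Y)+X^2P_2(Y),
\]
where $P_b$ is a combination of the monomials $Y^{q(q+1-b)-a(q-1)}$, $0\le a\le q$. Since $Q/q>2$, this representation is unique. So (i) gives $\mathcal P(X+c,Y+c)=\mathcal P(X,Y)$ for $c\in\fq$, and $P_0=Y^{q(q+1)}P_2(1/Y)$.

The polynomial $\mathcal P(Y^q,Y)$ is invariant under translation by $\fq$ and divisible by $Y^{2q}$. Its degree is at most $q(q+1)<2q^2$, so it is zero. The polynomial $P_2$ is invariant under all affine substitutions over $\fq$, has degree at most $q(q-1)$, and has constant term $1$. Hence, for some $w\in F$,
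\[
P=(X^Q-X)H,\qquad H=U-XP_2,\qquad P_2=1+w(Y^q-Y)^{q-1},\qquad U=Y^{q^2}P_2(1/Y).
\]
The exponents $e=qQ-1$ and $e=(2q-1)Q-1$ have weight $(k+1)(q-1)$ and are not multiples of $Q-1$. By (iii), the corresponding power sums of the roots of $H$ vanish. Now
\[
-H'/H=\sum_{j\geq0}X^j(P_2/U)^{j+1},\qquad P_2/U=O(Y^{-q}).
\]
A term with $j>0$ contributes to a power $Y^{-m}$ only if $q^{k-1}\mid j$, and then $m\geq q^3$. So the coefficients of $Y^{-q^2}$ and $Y^{-(2q^2-q)}$ in $P_2/U$ vanish.

Put $T=Y^{1-q}$, $\rho=1-w$ and $L=(1-T)/(1-\rho T)=1-w\sum_{j\geq1}\rho^{j-1}T^j$. Substitution gives
\[
1-\frac{YP_2}{U}=\frac{(1-T)(1-T^{q+1})}{1-\rho T-wT^{q+1}}\equiv L-\rho T^{q+1}L^2\pmod{T^{2q+2}} .
\]
The two vanishing coefficients are those of $T^{q+1}$ and $T^{2q+1}$. Therefore
\[
\rho\,(1+w\rho^{q-1})=0,\qquad -w\rho^{2q}+2w\rho^q+w^2\rho^{q-1}=0 .
\]
If $\rho\neq0$, then $\rho^{q-1}=-1/w$, and the second left side equals $-(\rho+w)^2/w=-1/w\ne0$. If $\rho=0$, then $U=Y^qP_2$, so $(X^Q-X)^2$ divides $P$. This is impossible, because the roots of $P$ outside $\fq$ are simple.

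\smallskip\noindent\textbf{Case 2: $q=2$ and $k\geq4$.}
Here $N\in\{4,5\}$, and the terms in \eqref{eq:rep} form one of the lists
\[
(Q/2,Q/2,1,1),\qquad(Q/2,Q/4,Q/4,2),\qquad(Q/2,Q/2,Q/2,Q/2,2).
\]
With $Y=X^{Q/4}$ we again have a unique representation $P=P_0(Y)+XP_1(Y)+X^2P_2(Y)$. By the lists, $P_1$ and $P_2$ have degree at most $8$, $Y^4$ divides $P_1$, and $P_2$ has no linear term. By (i), $P_1$ and $P_2$ are polynomials in $Z=Y^2+Y$, and
\[
P_1=\beta Z^4,\qquad P_2=1+aZ^2+bZ^3+cZ^4,\qquad P_0=Y^{12}P_2(1/Y).
\]
Since $P$ has simple roots, $P'=P_1$ is nonzero, so $\beta\ne0$. Put $T=1/Y$ and $\zeta=T+T^2$. Then
\[
\frac{P'}{P}=\sum_{j\geq0}\frac{P_1(XP_1+X^2P_2)^j}{P_0^{j+1}},\qquad
\frac{P_1}{P_0}=\frac{\beta\zeta^4}{1+a\zeta^2+b\zeta^3+c\zeta^4}.
\]
The $j$-th term consists of monomials $X^lT^m$ with $j\le l\le2j$ and $m\geq4j+4$. For $j>0$, such a monomial is a power of $T$ only if $Q/4$ divides $l$, and its exponent in $T$ is then at least $11$. Thus $p_{9Q/4-1}$ is the coefficient of $T^9$ in $P_1/P_0$, which is $\beta b$. As $\wt(9Q/4-1)=k-1$, we get $b=0$.

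Now all the exponents $m$ are even. A monomial with $j>0$ is an even power of $T$ only if $Q/2$ divides $l$, and its exponent is then at least $18$. The numbers $2Q-1$, $3Q-1$ and $7Q/2-1$ have weight $k+1$. So the coefficients of $T^8,T^{12},T^{14}$ in $P_1/P_0$ vanish:
\[
1+a+a^2+c=0,\qquad a+a^3+a^4+c(a^2+c)=0,\qquad a(a^2+c)^2=0 .
\]
Eliminating $c$ gives $a^4+a+1=0$ and $a(a+1)^2=0$, a contradiction.
\end{proof}

\section{Case $n=2k$: the exact optimum over large fields}\label{sec:large}

We attach to each Sidon space $V$ a form $f_V$ whose zeros in $F$ are $\fq\cup R(V)$. We show that the forms of a large compatible family lie in one pencil, and that this is the pencil arising from the construction of \cite{RRT}. Fewer than half of its members can come from Sidon spaces.

\subsection{The form of a Sidon space}
Let $\Omega$ be an algebraic closure of $F$. Tensor products are over $\fq$. Identify the algebra $F\otimes\Omega$ with $\Omega^n$ by $\alpha\mapsto(\alpha^{q^i})_{i\in\Z_n}$. Then $F$ is the fixed set of the map $\sigma$ given by $(\sigma x)_{i+1}=x_i^q$. On polynomials, $\sigma$ raises coefficients to the $q$-th power and sends $x_i$ to $x_{i+1}$. We write $\propto$ for equality up to a nonzero constant.

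For $V\in\cG_q(n,k)$ let $V_\Omega=V\otimes\Omega$. For $J\subseteq\Z_n$ let $\mathrm{rk}(J)$ be the rank of the coordinate functions $x_i$, $i\in J$, on $V_\Omega$, and put
\[
\delta(J)=\delta_V(J)=2\,\mathrm{rk}(J)-|J| .
\]
The function $\delta$ is submodular and invariant under translation, and $\delta(J)\equiv|J|\pmod 2$. If $V^\perp$ is the trace dual of $V$, then $(V^\perp)_\Omega$ is the orthogonal complement of $V_\Omega$, so $\delta_{V^\perp}(J)=\delta_V(\Z_n\setminus J)$. As $n=2k$, we have $\dim(V^\perp\cap\alpha^{-1}V^\perp)=\dim(V\cap\alpha V)$. So the dual of a Sidon space is a Sidon space.

Part (ii) of the next lemma uses the method of atoms; see \cite{Ham}.

\begin{lemma}\label{lem:delta}
Let $V$ be a Sidon space.
\begin{enumerate}
\item[(i)] If $I$ is a coset of a proper subgroup of $\Z_n$, then no nonzero vector of $V_\Omega$ is supported in $I$, and $\mathrm{rk}(I)=|I|$.
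\item[(ii)] $\delta(J)=1$ if $|J|\in\{1,n-1\}$, and $\delta(J)\geq2$ if $2\le|J|\le n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\ell>1$ be the index of the subgroup, and take $\alpha\in\F_{q^\ell}\setminus\fq$. If $0\neq v\in V_\Omega$ is supported in $I$, then $v$ and $\sigma v$ are independent eigenvectors of $\alpha$ in $V_\Omega$. So $\dim(V\cap\alpha V)\geq2$, a contradiction. The second claim is the first one for $V^\perp$.

(ii) The first claim follows from (i) and duality. Let $\delta_0$ be the minimum of $\delta(J)$ for $2\le|J|\le n-2$, and suppose that $\delta_0\le1$. Then $\delta\geq\delta_0$ on all nonempty proper subsets. Choose a set $J$ in this range that attains $\delta_0$ for $V$ or for $V^\perp$ and has least size. We may assume that it does so for $V$, and we have $|J|\le k$.

By (i), $J$ is not a coset, so it meets some translate $J'\ne J$. For every such $J'$, submodularity gives $\delta(J\cap J')=\delta(J\cup J')=\delta_0$. By minimality $|J\cap J'|=1$, so $\delta_0=1$ and $|J|\geq3$. The stabilizer of $J$ fixes the singleton $J\cap J'$, so it is trivial. Hence the nonzero differences of $J$ are distinct, and $n\geq|J|^2-|J|+1>3|J|-3$.

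Take distinct $a_1,a_2,a_3\in J$. The sets $J_i=J+a_i$ meet pairwise in three distinct points, and their union is a proper subset of $\Z_n$. The set $(J_1\cup J_2)\cap J_3$ has two elements, so $\delta\geq2$ on it by parity. Submodularity gives $2+1\le\delta(J_1\cup J_2)+\delta(J_3)=2$, a contradiction.
\end{proof}

For $u,v\in\Omega^n$, let $\Phi_V(u,v)$ be the determinant of the map $V_\Omega\times V_\Omega\to\Omega^n$, $(y,z)\mapsto uy+vz$, in $\fq$-bases of $V\times V$ and $F$. It is defined over $\fq$, has bidegree $(k,k)$, and is linear in each pair $(u_i,v_i)$. Put $f_V(x)=\Phi_V(1,x)$. This is a $\sigma$-invariant form of degree $k$. It is \emph{multiaffine}, that is, of degree at most one in each variable. It vanishes at $x$ exactly when $xu\in V_\Omega$ for some nonzero $u\in V_\Omega$. Its zeros in $F$ are therefore $\fq\cup R(V)$.

Let $G$ and $H$ be $k\times n$ generator matrices of $V_\Omega$ and of its orthogonal complement, with columns $G_i$ and $H_i$. Put
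\[
M=H\,\mathrm{diag}(x)\,G^{\mathsf T},\qquad g^V=(g_{ij})=G^{\mathsf T}\mathrm{adj}(M)H,\qquad f=\det M .
\]
Then $f\propto f_V$ and $g_{ij}=-\det\left(\begin{smallmatrix}M&H_j\\G_i^{\mathsf T}&0\end{smallmatrix}\right)$. The form $g_{ij}$ has degree $k-1$ and does not involve $x_j$. Since $M=\sum x_iH_iG_i^{\mathsf T}$, Jacobi's identities give
\begin{equation}\label{eq:jac}
g_{jj}=\partial_jf,\qquad g_{ij}g_{ji}=\partial_if\,\partial_jf-f\,\partial_i\partial_jf\quad(i\ne j).
\end{equation}
This factorization is a standard tool for recovering a matrix from its principal minors \cite{AV}. Since $H\,\mathrm{diag}(x)\,g^V=fH$, at a zero $x$ of $f_V$ every column $u$ of $g^V(x)$ satisfies $u,xu\in V_\Omega$.

\begin{lemma}\label{lem:irr}
Let $V$ be a Sidon space. Then $f_V$ and all $g_{ij}$ with $i\ne j$ are irreducible over $\Omega$. The points $v/u$, where $u,v\in V_\Omega$ and $u$ is invertible, are dense in $\{f_V=0\}$.
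\end{lemma}

\begin{proof}
Let $f_V(x)=0$. Take $0\ne u\in V_\Omega$ with $v=xu\in V_\Omega$, and let $J=\{l:u_l=0\}$. Both $u$ and $v$ vanish on $J$. The point $x$ is determined by $(u:v)$ and by its coordinates in $J$. So the points with a given $J$ form a set of dimension at most $n-1-\delta(J)$. This is at most $n-2$ unless $J=\emptyset$, and the set for $J=\emptyset$ is irreducible. Hence $f_V\neq0$ and its zero set is the closure of this last set. A multiaffine polynomial has no repeated factor, so $f_V$ is irreducible.

If $g_{ij}(x)=0$, the bordered matrix gives $u,v\in V_\Omega$ such that $u_i=0$ and $v$ agrees with $xu$ outside position $j$. Since $V_\Omega$ has no vector of weight one, $u\ne0$, and the set $J=\{l\ne j:u_l=0\}$ has at most $n-2$ elements. The points with a given $J$ now form a set of dimension at most $n-\delta(J)$. By Lemma \ref{lem:delta}, this is at most $n-2$ unless $J=\{i\}$. We conclude as before.
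\end{proof}

\subsection{Compatible families and pencils}

\begin{definition}
Let $\ell>1$ divide $k$, and let $I=\ell\Z_n$. A \emph{norm form of type $\ell$} is a product $A=\prod_{j=0}^{\ell-1}\sigma^ja$, where $a$ is an irreducible multiaffine form of degree $k/\ell$ involving exactly the variables $x_i$ with $i\in I$, and where $\sigma^\ell a\propto a$ and $a(1,\dots,1)=0$. We put $\hat a(u,v)=a(v/u)\prod_{i\in I}u_i$.
\end{definition}

A norm form of type $\ell$ vanishes on $\F_{q^\ell}$. By Lemma \ref{lem:delta}(i), $\hat a$ is irreducible of degree $|I|$ on $V_\Omega\times V_\Omega$ for every Sidon space $V$. The next proof begins as in Menichetti's work on semifields \cite{Men}: a form with too few rational zeros must factor.

\begin{lemma}\label{lem:pair}
Let $q$ be large in terms of $k$, and let $V,W$ be compatible. Then the span of $f_V$ and $f_W$ contains a norm form.
\end{lemma}

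\begin{proof}
Let $\Phi$ be the restriction of $\Phi_W$ to $V_\Omega\times V_\Omega$. For independent $u,v\in V$ we have $\Phi(u,v)=\N_{F/\fq}(u)f_W(v/u)\neq0$. So $\Phi$ is a nonzero form of degree $n$ in $n$ variables, with at most $(q+1)q^k$ rational zeros. By the Lang--Weil estimate \cite{LW}, an absolutely irreducible factor defined over $\fq$ would have $q^{n-1}+O_k(q^{n-3/2})$ rational zeros. As $k\geq3$, there is no such factor.

The form $\Phi$ lies in the prime ideal $(u_0,v_0)$, hence so does one of its irreducible factors $\phi$. Let $\ell>1$ be least with $\sigma^\ell\phi\propto\phi$, and put $I=\ell\Z_n$. Then $\phi\in(u_i,v_i)$ for all $i\in I$, so
\[
\mathrm{rk}(I)\le\deg\phi\le n/\ell .
\]
If $I=\Z_n$, then $\ell$ is odd and $k\le n/3$, which is false. So $\mathrm{rk}(I)=|I|=n/\gcd(\ell,n)$ by Lemma \ref{lem:delta}. It follows that $\ell\mid n$, that $\deg\phi=|I|$, and that $\Phi\propto\prod_{j<\ell}\sigma^j\phi$.

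Each monomial of $\phi$ thus contains exactly one of $u_i,v_i$ for each $i\in I$, and nothing else. So $\phi=\hat a$ for an irreducible multiaffine $a$ involving exactly the variables in $I$. The bidegree of $\Phi$ shows that $a$ is homogeneous of degree $k/\ell$. The identity $\Phi(u,u)=0$ gives $a(1,\dots,1)=0$.

Let $A$ be the resulting norm form. For a suitable $c\neq0$, the form $f_W-cA$ vanishes at all the points $v/u$ of Lemma \ref{lem:irr}. It is therefore a scalar multiple of $f_V$.
\end{proof}

\begin{lemma}\label{lem:line}
Let $\cV$ be a compatible family, with $q$ and $|\cV|$ large in terms of $k$. Then all $f_V$, $V\in\cV$, lie in one pencil.
\end{lemma}

\begin{proof}
Three pairwise nonproportional norm forms of type $\ell$ are linearly independent. To see this, write them as $a_ib_i$, where $b_i$ does not involve the variables in $\ell\Z_n$. If a combination of $a_1b_1$ and $a_2b_2$ with nonzero coefficients is a tensor of rank one, then $a_1\propto a_2$ or $b_1\propto b_2$. Either makes the two norm forms proportional.

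View the $f_V$ as points of a projective space. They are distinct, and by Lemma \ref{lem:irr} none is a norm form. A plane spanned by three of them contains at most two norm forms of each type $\ell$. Otherwise all its forms would vanish on $\F_{q^\ell}$, contrary to compatibility.

Colour each pair of points by the type of a norm form on its line. There are fewer than $k$ colours, and every monochromatic triangle is collinear. By Ramsey's theorem, some line contains more than $2k$ of the points. If a point lay off this line, its joins with those points would give more than $2k$ norm forms in one plane, which is impossible.
\end{proof}

\begin{proposition}\label{prop:shape}
Let $\cV$ be a compatible family, with $q$ and $|\cV|$ large in terms of $k$. Then the pencil of the forms $f_V$ contains $\prod_{i=0}^{k-1}(x_i-x_{i+k})$. Moreover, some member of $\cV$ is a shift of
\begin{equation}\label{eq:shape}
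\{u+\gamma u^\tau:u\in K\},
\end{equation}
where $\gamma\in F\setminus K$ and $\tau$ generates $\mathrm{Gal}(K/\fq)$.
\end{proposition}

\begin{proof}
Let $A=\prod_{j<\ell}\sigma^ja$ be a norm form in the pencil, let $I=\ell\Z_n$, and let $f$ be another member of the pencil. For each $V\in\cV$, scale $H$ so that $\det M=f+\mu_VA$ with $\mu_V\in\Omega$.

\smallskip\noindent\emph{Step 1: two members agree modulo $a$.}
Note that $1\notin I$. By \eqref{eq:jac}, the classes modulo $a$ of $g^V_{11}$ and of $g^V_{i1}g^V_{1i}$, for $i\notin I\cup\{1\}$, do not depend on $V$. Since $\deg a\le k/2<k-1$, Lemma \ref{lem:irr} shows that $a$ divides no $g^V_{ij}$ with $i\ne j$. Nor does $a$ divide $g^V_{11}$, since by \eqref{eq:jac} it would then divide $g^V_{i1}g^V_{1i}$ for $i\notin I\cup\{1\}$.

A nonzero form of degree $2k-2$ in the domain $\Omega[x]/(a)$ has at most $2^{2k^2}$ divisors of degree $k-1$, up to scalars. Indeed, on the normalization of the projective hypersurface $a=0$ it cuts a divisor with at most $2k^2$ components, counted with multiplicity, and forms of equal degree with equal divisors are proportional. By the pigeonhole principle, there are distinct $V,W\in\cV$ and $c_i\in\Omega^*$ such that
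\begin{equation}\label{eq:cong}
g^W_{i1}\equiv c_i\,g^V_{i1}\pmod a\qquad\text{for all }i\notin I .
\end{equation}

\smallskip\noindent\emph{Step 2: a linear map from $V_\Omega$ to $W_\Omega$.}
Let $u(x)$ and $w(x)$ be the columns of $g^V(x)$ and $g^W(x)$ with index $1$. Let $Z$ be the set of points $x$ such that $a(x)=f(x)=0$ and $u(x)$ is invertible. Neither $a$ nor $u(x)$ involves $x_1$, no entry of $u(x)$ is divisible by $a$, and $\partial_1f\equiv g_{11}^V\pmod a$. Solving $f=0$ for $x_1$ shows that $\dim Z=n-2$.

The pairs $(cu(x),cxu(x))$, with $x\in Z$ and $c\in\Omega^*$, are distinct. They lie on the irreducible hypersurface $\hat a=0$ of $V_\Omega\times V_\Omega$, and by dimension they are dense in it. This hypersurface has degree at least two, so the vectors $u(x)$ span $V_\Omega$.

Deleting the coordinates in $I$ is injective on $V_\Omega$ and on $W_\Omega$ by Lemma \ref{lem:delta}. So \eqref{eq:cong} gives an isomorphism $h:V_\Omega\to W_\Omega$ with $(hu)_i=c_iu_i$ for all $i\notin I$. For $x\in Z$, the vectors $w(x)$ and $xw(x)$ lie in $W_\Omega$. Comparing coordinates outside $I$ gives $h(u(x))=w(x)$ and $h(xu(x))=xw(x)$. By density, $\hat a$ divides each of the quadratic forms
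\[
(hu)_iv_i-(hv)_iu_i,\qquad i\in I .
\]
If all of them were zero, $h$ would be multiplication by a unit of $\Omega^n$. Then $f_V$ and $f_W$ would have the same zeros, which is false. Hence $|I|=\deg\hat a=2$. So $\ell=k$ and $a\propto x_0-x_k$, which proves the first claim. Moreover, $(hu)_0$ and $(hu)_k$ are combinations of $u_0$ and $u_k$.

\smallskip\noindent\emph{Step 3: the shape of $V$.}
The algebra $\mathrm{End}_K(F)\otimes\Omega$ consists of the block diagonal matrices with blocks $\{i,i+k\}$. By Step 2, $h$ is the restriction of such a matrix, with exactly one block that is not diagonal. Its conjugates by $\sigma^j$, $0\le j<k$, are linearly independent and map $V_\Omega$ to $W_\Omega$. So
\[
\mathcal H=\{\eta\in\mathrm{End}_K(F):\eta V\subseteq W\}
\]
has dimension at least $k$ over $\fq$.

We finish with a standard argument on scattered subspaces; compare \cite{LZ}. Since $A$ vanishes on $K$, the forms $f_V$ and $f_W$ have the same zeros there. By compatibility, $R(V)$ and $R(W)$ avoid $K$. So $V$ and $W$ meet every $K$-line in dimension at most one. An element of $\mathcal H$ of $K$-rank one would give $\dim V\le2$. Hence all nonzero elements of $\mathcal H$ are invertible.

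Fix $0\neq\eta\in\mathcal H$. Then $\mathcal E=\eta^{-1}\mathcal H$ is the algebra of all $K$-linear maps preserving $V$. It is a finite division algebra, hence a field. As $V$ is a vector space over $\mathcal E$, we get $\mathcal E\cong K$ and $V=\mathcal Ev$ for some $v$. The elements of $\mathcal E$ commute and satisfy $X^Q=X$. So in a suitable $K$-basis of $F$ we have $\mathcal E=\{\mathrm{diag}(u,u^\tau):u\in K\}$, with $\tau\in\mathrm{Gal}(K/\fq)$. Both coordinates of $v$ are nonzero, since $V$ is not a $K$-line. Thus $V$ is a shift of \eqref{eq:shape}. It is linear over the fixed field of $\tau$, which must therefore be $\fq$.
\end{proof}

\subsection{The Sidon members of the pencil}

\begin{proposition}\label{prop:half}
Let $\cV$ be a compatible family of at least two spaces. Suppose that its forms lie in one pencil and that the conclusions of Proposition \ref{prop:shape} hold. Then $|\cV|\le(q-1)/2$.
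\end{proposition}

\begin{proof}
Write $\gamma^2=\gamma_1\gamma-\gamma_0$ with $\gamma_0,\gamma_1\in K$. Let $\N$ be the norm from $K\otimes\Omega$ to $\Omega$, and put $\nu=\N(\gamma_0)\in\fq^*$. For a unit $c\in K\otimes\Omega$ let $V_c=\{u+c\gamma u^\tau:u\in K\otimes\Omega\}$. Write $x\in\Omega^n$ as $y+z\gamma$ with $y,z\in K\otimes\Omega$. Then $x(u+c\gamma u^\tau)\in V_c$ if and only if
\[
L_{x,c}(u):=zu+c(y-y^\tau+\gamma_1z)u^\tau+cc^\tau(\gamma_0z)^\tau u^{\tau^2}=0 .
\]
Choose coordinates on $K\otimes\Omega\cong\Omega^k$ in which $\tau$ is the cyclic shift. Each term of $\det L_{x,c}$ comes from a permutation that advances every index by $0$, $1$ or $2$. Such a permutation crosses all edges of the $k$-cycle equally often, namely $0$, $1$ or $2$ times. Therefore
\begin{equation}\label{eq:det}
\det L_{x,c}=(1+\nu\lambda^2)A(x)+\lambda B(x),\qquad\lambda=\N(c),
\end{equation}
where $A=\N(z)\propto\prod_i(x_i-x_{i+k})$ and $B$ does not depend on $c$. For $c=1$, this determinant is proportional to the form of the space \eqref{eq:shape}. So $A$ and $B$ are defined over $\fq$ and span the pencil. Each $W\in\cV$ has $f_W\propto B+\mu A$ with $\mu\in\fq$, and different members have different $\mu$.

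We claim that $\nu X^2-\mu X+1$ has two distinct roots in $\fq^*$. The pairs of roots for different $\mu$ are disjoint, so the claim proves the proposition.

Suppose that the claim fails for $W$. Then a root $\lambda\in\F_{q^2}$ satisfies $\nu\lambda^{q+1}=1$. Choose $c\in K\otimes\F_{q^2}$ of norm $\lambda$, with $c\in K$ if $\lambda\in\fq$. For $\alpha\in F$ put $m(\alpha)=\dim\ker L_{\alpha,c}$. Then $m=k$ on $\fq$. By \eqref{eq:det}, $m$ is positive exactly on $\fq\cup R(W)$.

In fact $m=1$ on $R(W)$. If $\lambda\in\fq$, then $R(V_c\cap F)=R(W)$, so $V_c\cap F$ is a Sidon space by \eqref{eq:R}. Suppose that $\lambda\notin\fq$ and that $m(\alpha)\geq2$ for some $\alpha\in R(W)$. Then $\det L_{\alpha,c}$, as a function of $c$, has zero gradient. So $\lambda$ is a multiple root of $A(\alpha)(\nu X^2-\mu X+1)$, which forces $A(\alpha)=0$. The whole pencil then vanishes at $\alpha$, contrary to compatibility.

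We now count $R(W)$ by means of Hermitian forms. Let a bar denote conjugation in the second factor of $F\otimes\F_{q^2}$, and let $U=V_c\cap(F\otimes\F_{q^2})$. The element $\gamma_0c\bar c\in K$ has norm $1$. By Hilbert's Theorem 90, there is $\zeta\in K^*$ with $\zeta^\tau=\zeta\gamma_0c\bar c$. Define $\Lambda(y+z\gamma)=\mathrm{Tr}_{K/\fq}(\zeta y)$, extended $\F_{q^2}$-linearly. Then
\[
\Lambda\bigl((u+c\gamma u^\tau)\overline{(v+c\gamma v^\tau)}\bigr)=\mathrm{Tr}\bigl(\zeta u\bar v-(\zeta u\bar v)^\tau\bigr)=0 .
\]
So $U$ is its own orthogonal complement for the nondegenerate Hermitian form $\Lambda(x\bar x')$. Consequently, for $\alpha\in F$, the Hermitian form $\Lambda(\alpha x\bar x')$ on $U$ has a radical of dimension $m(\alpha)$. If $\psi$ is a nontrivial additive character of $\fq$, diagonalizing this form gives
\[
\sum_{x\in U}\psi(\Lambda(\alpha x\bar x))=(-q)^{k+m(\alpha)} .
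\]
Summed over $\alpha\in F$, the left side is $Q^2$ times the number of $x\in U$ with $x\bar x=0$. A nonzero such $x$ would lie in one factor of $F\otimes\F_{q^2}\cong F\times F$. It would then be an eigenvector of every element of the subfield $\F_{q^2}$ of $F$, contradicting $R(W)\cap\F_{q^2}=\emptyset$. Hence $\sum_\alpha(-q)^{m(\alpha)}=(-q)^k$, that is,
\[
(q+1)|R(W)|=Q^2-q+(q-1)(-q)^k\le(Q-1)(Q+q).
\]
By \eqref{eq:R}, this gives $(q+1)(Q-q)\le(q-1)(Q+q)$. So $Q\le q^2$, which contradicts $k\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}(b)]
For $q\le3$, part (a) gives $s_q(k)\le\lfloor(q-1)/2\rfloor$. For large $q$, a compatible family with more than $(q-1)/2$ members would satisfy Lemma \ref{lem:line} and Proposition \ref{prop:shape}, and so contradict Proposition \ref{prop:half}.

Suppose that an orbit $\Orb(V)$ in the code does not have full length, and normalize so that $1\in V$. Its members are linear over a field larger than $\fq$, so distinct members meet trivially. Thus $\alpha V=V$ for all nonzero $\alpha\in V$, and $V=K$. This orbit has $q^k+1$ members, and the upper bound follows.

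For $q\geq3$, \cite[Construction 37 and Lemma 38]{RRT} gives $\lfloor(q-1)/2\rfloor$ compatible spaces of the form $\{u+\gamma u^q:u\in K\}$ with $\gamma\notin K$. Each meets every $K$-line in dimension at most one, so $\Orb(K)$ can be added. For $q=2$, take $\Orb(K)$ alone.
\end{proof}

\section{Comparison with known constructions and the Johnson type bound II}\label{sec:comp}

Let $d=2k-2$ and $Q=q^k$, so that $J_q(rk,2k-2,k)\sim Q^{2r-2}$ as $q$ or $k$ grows. Table \ref{tab} compares our results with the sizes obtained or collected in \cite{CS}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$r$ & Earlier size & Reference & $\cA_q(rk,2k-2,k)$\\
\hline
$2$ & $\sim\frac12Q^2$ & \cite{RRT} & $\sim\frac12Q^2$\\
$4$ & $\sim\frac12Q^6$ & \cite{YJ} & $\sim Q^6$\\
$3^e$ & $\sim Q^{2r-2}$ & \cite{ZTC,CS} & $\sim Q^{2r-2}$\\
$2^e3^{e'}\geq6$ & $\sim2^{-e}Q^{2r-2}$ & \cite{CS} & $\sim Q^{2r-2}$\\
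prime $r\geq5$ & of order $Q^{(3r-1)/2}$ & \cite{ZTC,YJ} & $\sim Q^{2r-2}$\\
$45$ & $\sim Q^{87}$ & \cite{CS} & $\sim Q^{88}$\\
\hline
\end{tabular}
\medskip
\caption{Cyclic codes in $\cG_q(rk,k)$ with minimum distance $2k-2$, for $k\ge3$ and $q\to\infty$.}\label{tab}
\end{table}

Construction \ref{con} also applies when $q=2$ and $r$ is even, a case not covered in \cite{CS}. It can give larger codes even where the earlier ones were asymptotically optimal. For $r=9$, Example \ref{ex} gives $(Q^7+Q^5+Q^3+Q)(Q^9-1)$ codewords, against $(Q^7-Q^4)(Q^9-1)$ in \cite{CS}.

\begin{proof}[Proof of Corollary \ref{cor:main}]
For $r\geq3$, Theorem \ref{th:A}(a) gives a ratio of at least $1-12q^{1-k}$, which tends to $1$ in both limits. For $r=2$, Theorem \ref{th:B} and the description of the short orbit in its proof give
\[
\limsup_{k\to\infty}\frac{\cA_q(2k,2k-2,k)}{J_q(2k,2k-2,k)}\le\frac{q-2}{q-1},\qquad
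\lim_{q\to\infty}\frac{\cA_q(2k,2k-2,k)}{J_q(2k,2k-2,k)}=\frac12 .\qedhere
\]
\end{proof}

\section{Conclusion and Open Problems}\label{sec:end}

For $n=rk$ and minimum distance $2k-2$, the existence of asymptotically optimal cyclic codes is now decided for every $r\geq2$. Two questions remain.

First, we have not determined $s_q(k)$ for $4\le q<q_0(k)$. There we know only that $\lfloor(q-1)/2\rfloor\le s_q(k)\le q-2$, and we conjecture that the lower bound is the true value. Section \ref{sec:large} needs $q$ to be large for the Lang--Weil estimate and for the Ramsey and pigeonhole steps.

Second, for fixed $n$ and $q\to\infty$, Theorem \ref{th:A}(a) needs a suitable intermediate field. We do not know the order of $\cA_q(n,2k-2,k)$ for prime $n>2k$ and $k\ge3$, even for $(n,k)=(7,3)$.

\end{document}
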